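\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[1]{\langle\, #1\,\rangle}
\newcommand{\conv}{\star}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\sub}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\linf}{\ell^\infty(G)}
\newcommand{\bidual}{\ell^1(G)^{\ast\ast}}
\newcommand{\luc}{\mathrm{LUC}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The radical of $\ell^1(G)^{\ast\ast}$]%
{Simultaneous factorisation, invariant means,
and the radical of $\ell^1(G)^{\ast\ast}$}
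\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle


\section{Introduction}

The second dual of the group algebra $\ell^1(G)$ of a discrete group $G$
is a Banach algebra under each of the two Arens products; we use the first
unless we say otherwise. Civin and Yood~\cite{CY} observed in 1961 that the
difference of two left invariant means lies in the Jacobson radical of
$\bidual$. The product of two such differences is zero, and
Dales and Lau \cite[Chapter~14, Question~3]{DL} asked whether the radical of
$\mathrm{L}^1(G)^{\ast\ast}$ has square zero for every locally compact
group. White found counterexamples, first $\Z^2$ and
$\bigoplus_{\N}\Z$ in~\cite{W1} and then the amenable branch groups
in~\cite{W2}. He also posed the opposite problem \cite[Section~6]{W1}:
is there any group for which the radical has square zero, and is $\Z$ such
a group? Compact groups should be left aside here, since for them the
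radical is the annihilator of $\mathrm{C}(G)$ and is easily seen to have
square zero (see~\cite{IPU}). An infinite discrete example requires an
upper bound for the radical, whereas the results just quoted construct
elements in it. To our knowledge the radical has not been
determined for any infinite discrete group.

We answer both of White's questions. For a class of infinite
locally finite groups that includes $\mathrm{SL}_2(\overline{\mathbb F}_2)$,
we show that the radical of $\bidual$ consists exactly of the measures on
$\beta G$ that have total mass zero and are absolutely continuous with
respect to some left invariant mean. It has square zero
(Theorem~\ref{thm:radical}). It follows that for these groups the two Arens
products have different radicals (Corollary~\ref{cor:two}), a phenomenon
that White~\cite{W3} recently exhibited in a weighted group algebra.
The last section shows that the answer for $\Z$ is negative: for every
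group with infinite centre the radical contains elements that are not
even nilpotent (Theorem~\ref{thm:centre}).

The upper bound comes from simultaneous factorisation.
Neufang, Pachl and Salmi~\cite{NPS} proved that every equi-$\luc$ set on a
locally compact group is obtained from a bounded set by applying one element
of $\mathrm{L}^1(G)$. For non-compact groups their proof rests on Neufang's
method~\cite{Neufang} of storing many functions in one, on disjoint
translates of large sets. Theorem~\ref{thm:factor} is a factorisation of the
same form in which the common factor must lie in a prescribed left ideal of
$\bidual$. Such a factor cannot be quasinilpotent, and so the
left ideal is not contained in the radical.


\section{Preliminaries}
\label{s:prel}

Throughout, $G$ is an infinite discrete group with identity $e$. Thus
$\luc(G)=\linf$, the equi-$\luc$ sets are the bounded sets, and
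$\luc(G)^\ast=\bidual$. For $f\in\linf$, $s,t\in G$ and $m,q\in\bidual$ put
\[
L_sf(t)=f(st),\qquad R_mf(s)=\pair{m,L_sf},\qquad
\pair{q\conv m,f}=\pair{q,R_mf}.
\]
The convolution $\conv$ is the first Arens product. We write $\delta_s$ for
the point mass at $s$ and abbreviate $\delta_s\conv m$ to $sm$. Then
\[
R_mf(s)=\pair{sm,f},\qquad R_{q\conv m}=R_qR_m,\qquad
\norm{R_m}\le\norm{m}.
\]
The product $q\conv m$ is weak*-continuous in $q$, and it is
weak*-continuous in $m$ when $q\in\ell^1(G)$.

The \emph{radical} of $\bidual$ is the set of those $m$ for which $q\conv m$
is quasinilpotent for every $q\in\bidual$. It is a closed ideal, and the
character $m\mapsto\pair{m,1}$ vanishes on it. If $m\conv q\conv m=0$ for all
$q$, then $m$ is in the radical.

We regard the elements of $\bidual$ as Radon measures on $\beta G$, and
subsets of $G$ as clopen subsets of $\beta G$. The measure $sm$ is the image
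of $m$ under left translation by $s$. A \emph{mean} is a probability
measure on $\beta G$. A mean $M$ is \emph{left invariant} if $sM=M$ for all
$s\in G$, and it is \emph{carried by} $X\sub G$ if $M(X)=1$.
If two means are carried by $X$ and $Y$, then their convolution is a mean
carried by $XY$.

Let $G$ be amenable. Denote by $\I(G)$ the linear space of those
$m\in\bidual$ that are absolutely continuous with respect to some left
invariant mean. Say that $m$ is \emph{singular} if it is singular with respect
to every left invariant mean. Left translates of singular measures are
singular. Every $m$ can be written as
\begin{equation}\label{eq:decomp}
m=m'+m'',\qquad m'\in\I(G),\quad m''\text{ singular}.
\end{equation}
Indeed, let $a(M)$ be the norm of the part of $m$ that is absolutely
continuous with respect to $M$. The set of left invariant means is closed
under countable convex combinations, so $a$ attains its maximum on this set.
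The Lebesgue decomposition with respect to a maximising mean
gives~\eqref{eq:decomp}.

Say that $G$ has \emph{small characters} if it is the union of finite
subgroups $\{e\}\ne G_1\sub G_2\sub\dotsb$ such that for every $s\ne e$ the
numbers
\[
c_n(s)=\max\bigl\{\abs{\chi(s)}/\chi(1) \bigm|
\chi\text{ a non-trivial irreducible character of }G_n\bigr\},
\]
which are defined for all large $n$, tend to $0$. Such a group is countable
and amenable, and we always consider it with a fixed sequence $(G_n)$.

For example, let $K$ be an infinite algebraic extension of $\mathbb F_2$.
The non-trivial irreducible characters of $\mathrm{SL}_2(\mathbb F_{2^k})$
have degree at least $2^k-1$, and their values off the identity have modulus
at most $2$ \cite[\S38]{Dornhoff}. Hence $\mathrm{SL}_2(K)$ has small
characters. More generally, Gluck~\cite{Gluck} bounded these ratios by
$C\abs{\mathbb F}^{-1/2}$, with an absolute constant $C$, for the simple groups
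of Lie type over a finite field $\mathbb F$. So $\mathrm{PSL}_d(K)$ has small
characters whenever $d\ge2$ and $K$ is an infinite algebraic extension of a
finite field.


\section{Factorisation through a prescribed left ideal}

Our main tool identifies the principal left ideals that contain a common
factor for all bounded sets of functions.

\begin{theorem}\label{thm:factor}
Let $G$ be a group with small characters and let $m\in\bidual$.
Then $m\notin\I(G)$ if and only if there is a mean $q$ such that every
bounded set $\F\sub\linf$ has the form
\[
\F=R_{q\conv m}\H
\]
for some bounded set $\H\sub\linf$.
\end{theorem}

The hypothesis on $G$ enters through the next lemma. It says that in a
representation without invariant vectors the matrix coefficients are
small on average, both over the group and over each non-trivial conjugacy
class.

\begin{lemma}\label{lemma:mixing}
Let $G$ be a group with small characters, $\pi$ a unitary representation
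of $G$ without non-zero invariant vectors, and
$\varphi(s)=(\pi(s)\xi\mid\eta)$ a matrix coefficient of $\pi$.
\begin{enumerate}
\item\label{mix:group}
$\abs{G_n}\inv\sum_{x\in G_n}\varphi(x)\to0$.
\item\label{mix:class}
$\abs{G_n}\inv\sum_{x\in G_n}\varphi(x\inv sx)\to0$ for every $s\ne e$.
\item\label{mix:mean}
$\pair{M,\abs{\varphi}}=0$ for every left invariant mean $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projections $P_n=\abs{G_n}\inv\sum_{x\in G_n}\pi(x)$ onto the
$G_n$-invariant vectors decrease strongly to $0$.
This gives~(\ref{mix:group}).

For $s\in G_n$, Schur's lemma shows that
$\abs{G_n}\inv\sum_{x\in G_n}\pi(x\inv sx)$ acts as the scalar
$\chi(s)/\chi(1)$ on the $\chi$-isotypic subspace of $\pi|_{G_n}$. So the
average in~(\ref{mix:class}) has modulus at most
$(\norm{P_n\xi}+c_n(s)\norm{\xi})\norm{\eta}$, which tends to $0$.

To prove~(\ref{mix:mean}), note first that the average of the functions
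$L_t\varphi$, $t\in G_n$, is $s\mapsto(\pi(s)\xi\mid P_n\eta)$.
These averages tend to $0$ uniformly, and hence $\pair{M,\varphi}=0$.

Next, $\pi$ cannot have finite dimension $d\ge1$. Otherwise $P_n=0$ for large
$n$, so that $\abs{\tr\pi(s)}\le d\,c_n(s)$ for $s\ne e$ and large $n$.
Then $\tr\pi(s)=0$ for all $s\ne e$, and $\tr P_n=d/\abs{G_n}\ne0$, a
contradiction. The same applies to subrepresentations of $\pi$, and
therefore $\pi\otimes\overline\pi$ has no non-zero invariant vectors.
Since $\abs{\varphi}^2$ is a coefficient of $\pi\otimes\overline\pi$, the
preceding paragraph gives $\pair{M,\abs{\varphi}^2}=0$,
and~(\ref{mix:mean}) follows.
\end{proof}

\begin{lemma}\label{lemma:ac}
Let $G$ be a group with small characters and let $m\in\I(G)$.
\begin{enumerate}
\item\label{ac:ideal}
$q\conv m\in\I(G)$ for every $q\in\bidual$.
\item\label{ac:const}
For every $f\in\linf$ there is a constant $c$ such that
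$\pair{M,\abs{R_mf-c}}=0$ for all left invariant means $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=uM'$, where $M'$ is a left invariant mean and
$u\in\mathrm{L}^1(M')$. Let $\pi$ be the unitary representation of $G$ on
$\mathrm{L}^2(M')$ by left translations. Suppose first that
$u\in\mathrm{L}^2(M')$. Then
\[
R_mf(s)=\pair{sm,f}=(\pi(s)u\mid\overline f\,).
\]
Consequently
$\abs{\pair{q\conv m,f}}\le\norm{q}\,\norm{u}_2\norm{f}_2$, so $q\conv m$ has
a density in $\mathrm{L}^2(M')$. Splitting $u$ into an invariant vector and
a vector orthogonal to all invariant vectors, we obtain~(\ref{ac:const}) from
Lemma~\ref{lemma:mixing}(\ref{mix:mean}).

The general case follows by approximating $u$ in $\mathrm{L}^1(M')$. Indeed,
the measures absolutely continuous with respect to $M'$ form a norm-closed
space, and so do the functions with the property asserted for $R_mf$
in~(\ref{ac:const}).
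\end{proof}

This already gives one direction of Theorem~\ref{thm:factor}. Let $X\sub G$
contain one point from each coset $G_1t$. Then $M(X)=1/\abs{G_1}$ for every
left invariant mean $M$, so $1_X$ is not $M$-almost everywhere constant.
By Lemma~\ref{lemma:ac}, if $m\in\I(G)$ then $1_X$ is not in the range of any
$R_{q\conv m}$.

For the other direction we need many almost disjoint translates of a
singular measure. As in Kakutani's work on product
measures~\cite{Kakutani}, we estimate the overlap of two measures by their
Hellinger integral.

\begin{lemma}\label{lemma:overlap}
Let $G$ be a group with small characters, $\mu$ a singular mean, and
$\omega(s)=\norm{\mu\wedge s\mu}$ for $s\in G$. Then
\[
\frac1{\abs{G_n}}\sum_{x\in G_n}\omega(x)\to0
\qquad\text{and}\qquad
\frac1{\abs{G_n}}\sum_{x\in G_n}\omega(x\inv sx)\to0\quad(s\ne e).
\]
\end{lemma}

\begin{proof}
Choose $a_s>0$ with $\sum_{s\in G}a_s=1$. The measure
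$\rho=\sum_s a_s\,s\mu$ is quasi-invariant and singular. Define a unitary
representation on $\mathrm{L}^2(\rho)$ by
\[
\pi(s)\eta(p)=\eta(s\inv p)
\Bigl(\frac{\rmd(s\rho)}{\rmd\rho}(p)\Bigr)^{1/2}\qquad(p\in\beta G).
\]
If $\eta$ were an invariant unit vector, then $\abs{\eta}^2\rho$ would be a
left invariant mean absolutely continuous with respect to $\rho$. This is
impossible, so Lemma~\ref{lemma:mixing} applies to $\pi$.
For $\xi=(\rmd\mu/\rmd\rho)^{1/2}$ we have
$\pi(s)\xi=(\rmd(s\mu)/\rmd\rho)^{1/2}$, and the inequality
$\min(a,b)\le\sqrt{ab}$ gives $0\le\omega(s)\le(\pi(s)\xi\mid\xi)$.
\end{proof}

In Neufang's construction each new set is moved away from all the earlier
ones by a single translation. That need not be possible here, because the
part of $G$ already in use may meet every translate of a large finite set.
We therefore keep that part small with respect to an invariant mean, and
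avoid it on average over several translations.

\begin{lemma}\label{lemma:block}
Let $G$ be a group with small characters and $\mu$ a singular mean. There is
a left invariant mean $M$ with the following property. For every non-empty
finite set $E\sub G$, every $U\sub G$ and every $\epsilon>0$ there are
$x_1,\dots,x_r\in G$ and pairwise disjoint sets $V_{s,i}\sub G\setminus U$
\textup{(}$s\in E$, $1\le i\le r$\textup{)} such that
$M\bigl(\bigcup_{s,i}V_{s,i}\bigr)\le\epsilon$ and
\[
\frac1r\sum_{i=1}^r(sx_i\mu)(V_{s,i})\ge1-M(U)-\epsilon
\qquad(s\in E).
\]
\end{lemma}

\begin{proof}
Let $M$ be a weak* cluster point of the sequence
$\mu_n=\abs{G_n}\inv\sum_{x\in G_n}x\mu$. It is a left invariant mean.
Given $E$, $U$ and $\epsilon$, put $\theta=\epsilon/3$ and fix an integer
$r>2\abs{E}/\theta^2$.

There are infinitely many $n$ such that $E\sub G_n$ and
$\mu_n(U)<M(U)+\theta$. For such an $n$, choose $x_1,\dots,x_r$ independently
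and uniformly at random in $G_n$. For each $s\in E$ the random variables
$(sx_i\mu)(U)$ are independent, lie in $[0,1]$ and have expectation
$\mu_n(U)$. By Chebyshev's inequality, the event
\begin{equation}\label{eq:avoid}
\frac1r\sum_{i=1}^r(sx_i\mu)(U)\le M(U)+2\theta
\qquad\text{for all }s\in E
\end{equation}
has probability at least $1-\abs{E}/(r\theta^2)>1/2$.

Write $\nu_\alpha=sx_i\mu$ for $\alpha=(s,i)\in E\times\{1,\dots,r\}$, and
let $Z=\sum_{\alpha\ne\beta}\norm{\nu_\alpha\wedge\nu_\beta}$.
The term with $\alpha=(s,i)$ and $\beta=(t,j)$ equals
$\omega(x_i\inv s\inv tx_j)$. If $i\ne j$, then $x_i\inv s\inv tx_j$ is
uniformly distributed in $G_n$. If $i=j$, it is a random conjugate of
$s\inv t\ne e$. The number of terms does not depend on $n$, so by
Lemma~\ref{lemma:overlap} the expectation of $Z$ tends to $0$ as
$n\to\infty$. Hence we may fix $x_1,\dots,x_r$ for which \eqref{eq:avoid}
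holds and $Z<\theta$.

The measure $\sigma=\sum_\alpha\nu_\alpha$ is singular, so it is concentrated
on a Borel set $B\sub\beta G$ with $M(B)=0$. Let
$g_\alpha=\rmd\nu_\alpha/\rmd\sigma$, and partition $B$ into Borel sets
$B_\alpha$ such that $g_\alpha=\max_\beta g_\beta$ on $B_\alpha$. Then
\[
1-\nu_\alpha(B_\alpha)
=\sum_{\beta\ne\alpha}\int_{B_\beta}g_\alpha\,\rmd\sigma
\le\sum_{\beta\ne\alpha}\norm{\nu_\alpha\wedge\nu_\beta}<\theta .
\]
Choose compact sets $C_\alpha\sub B_\alpha$ with
$\nu_\alpha(C_\alpha)>1-\theta$. They are disjoint and $M$-null, and
$\beta G$ is zero-dimensional. So they have pairwise disjoint clopen
neighbourhoods $W_\alpha$ with $\sum_\alpha M(W_\alpha)\le\epsilon$.
Regard these as subsets of $G$ and put $V_\alpha=W_\alpha\setminus U$.
Since $\nu_\alpha(V_\alpha)\ge1-\theta-\nu_\alpha(U)$, the required
inequality follows from~\eqref{eq:avoid}.
\end{proof}

\begin{proof}[Proof of the remaining direction of Theorem~\ref{thm:factor}]
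Let $m\notin\I(G)$ and write $m=m'+m''$ as in~\eqref{eq:decomp}. After scaling
we may assume that $\norm{m''}=1$, so that $\mu=\abs{m''}$ is a singular mean.
Let $m'$ be absolutely continuous with respect to the left invariant mean
$M'$. Choose $0<\epsilon\le1/12$ such that
\begin{equation}\label{eq:ac}
\abs{m'}(X)\le1/4\qquad\text{whenever } X\sub G,\ M'(X)\le\epsilon .
\end{equation}

We apply Lemma~\ref{lemma:block} for $k=1,2,\dotsc$ in turn. At step $k$ we
use the finite set $G_k$, the number $2^{-k}\epsilon$, and
$U=U_1\cup\dots\cup U_{k-1}$, where $U_j$ is the union of the sets
produced at step $j$. Then $M(U)+2^{-k}\epsilon\le\epsilon$. We obtain elements
$x_{k,i}\in G$ and pairwise disjoint sets $V_{k,s,i}\sub G$, for $k\in\N$,
$s\in G_k$ and $1\le i\le r_k$, such that the numbers
$a_{k,s,i}=(sx_{k,i}\mu)(V_{k,s,i})$ satisfy
\begin{equation}\label{eq:mass}
\frac1{r_k}\sum_{i=1}^{r_k}a_{k,s,i}\ge1-\epsilon .
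\end{equation}
For each triple choose a function $u_{k,s,i}$ of norm at most $1$ that
vanishes off $V_{k,s,i}$ and satisfies
\[
a_{k,s,i}-\epsilon\le\pair{sx_{k,i}m'',u_{k,s,i}}\le1 .
\]

Split $\N$ into at least $1/\epsilon$ infinite sets. As the sets $U_k$ are
disjoint, one of the pieces, say $J$, is such that the subset
$W=\bigcup_{k\in J}U_k$ of $G$ has $M'(W)\le\epsilon$. Put
$q_k=r_k\inv\sum_i\delta_{x_{k,i}}$, and let $q$ be a weak* cluster point of
the sequence $(q_k)_{k\in J}$.

Now take $h\in\linf$ with $\norm{h}\le1$, and define
\[
f=\sum_{k\in J}\;\sum_{s\in G_k}\;\sum_{i=1}^{r_k}h(s)\,u_{k,s,i}
\]
pointwise on $G$. The summands have disjoint supports, so $\norm{f}\le1$.
Let $k\in J$ and $s\in G_k$. The function $f$ agrees with $h(s)u_{k,s,i}$ on
$V_{k,s,i}$, and the variation of $sx_{k,i}m''$ off that set is
$1-a_{k,s,i}$. Thus
\[
\abs{\pair{sx_{k,i}m'',f}-h(s)}\le2(1-a_{k,s,i})+\epsilon .
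\]
Moreover $f$ vanishes off $W$, so \eqref{eq:ac} and the invariance of $M'$
give
\[
\abs{\pair{sx_{k,i}m',f}}\le\abs{m'}\bigl((sx_{k,i})\inv W\bigr)\le1/4 .
\]
Averaging over $i$ and using~\eqref{eq:mass}, we get
\[
\abs{\pair{\delta_s\conv q_k\conv m,f}-h(s)}\le3\epsilon+1/4\le1/2 .
\]
Here $\pair{\delta_s\conv q_k\conv m,f}=\pair{q_k,L_sR_mf}$, and each
$s\in G$ lies in $G_k$ for all large $k$. We may therefore replace $q_k$ by
$q$, which yields $\norm{R_{q\conv m}f-h}\le1/2$.

The mean $q$ does not depend on $h$. Applying the same construction to the
successive errors and summing the geometric series, we find for every
$h\in\linf$ a function $f_h$ with $R_{q\conv m}f_h=h$ and
$\norm{f_h}\le2\norm{h}$. Take $\H=\{f_h\mid h\in\F\}$.
\end{proof}


\section{The radical and invariant means}

We can now compute the radical. For groups with small characters it is
obtained from the elements found by Civin and Yood simply by allowing
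densities.

\begin{theorem}\label{thm:radical}
Let $G$ be a group with small characters. The radical of $\bidual$ is
\[
\I_0(G)=\{\,m\in\I(G)\mid\pair{m,1}=0\,\},
\]
and the product of any two of its elements is $0$.
\end{theorem}

\begin{proof}
Let $m,n\in\I_0(G)$ and $f\in\linf$. By
Lemma~\ref{lemma:ac}(\ref{ac:const}), the extension of $R_mf$ to $\beta G$
equals a constant $c$ almost everywhere with respect to each left invariant
mean, and hence with respect to $\abs{n}$. So
$\pair{n\conv m,f}=c\pair{n,1}=0$. By Lemma~\ref{lemma:ac}(\ref{ac:ideal}),
$\I_0(G)$ is a left ideal. Having square zero, it is contained in the radical.

Conversely, let $m$ be in the radical. Then $\pair{m,1}=0$. Suppose that
$m\notin\I(G)$, and apply Theorem~\ref{thm:factor} to the unit ball of
$\linf$. We obtain a mean $q$ and a constant $C>0$ such that every $h\in\linf$
equals $R_{q\conv m}f$ for some $f$ with $\norm{f}\le C\norm{h}$.
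By induction there are $f_k\in\linf$ with $\norm{f_k}\le C^k$ and
$(R_{q\conv m})^kf_k=1$. Therefore $\norm{(q\conv m)^k}\ge C^{-k}$ for all
$k$. So $q\conv m$ is not quasinilpotent, a contradiction.
\end{proof}

Dales and Lau \cite[Chapter~14, Question~3]{DL} also asked whether the two
Arens products on the second dual of a Beurling algebra have the same
radical. White~\cite{W3} gave a counterexample by constructing a weight on
the free group of rank three. We show that no weight is needed.
The proof uses a left invariant mean that is far from being right invariant;
the connection between such means and infinite conjugacy classes goes back
to Paterson~\cite{Paterson}.

\begin{corollary}\label{cor:two}
Let $G$ be a group with small characters. Of the radicals of $\bidual$ for
the two Arens products, neither contains the other.
\end{corollary}

\begin{proof}
Inversion in $G$ induces an involutive anti-isomorphism between the two
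Arens products, which exchanges left and right invariant means.
It therefore exchanges the two radicals, and it suffices to disprove one
inclusion. By Theorem~\ref{thm:radical}, each element of the radical for the
second product is absolutely continuous with respect to a right invariant
mean.

For $e\ne s\in G_k$, the centraliser of $s$ in $G_k$ has order
$\sum_\chi\abs{\chi(s)}^2\le1+c_k(s)^2\abs{G_k}$. So for fixed $n$ the
proportion of $x\in G_k$ with $xG_nx\inv\cap G_n\ne\{e\}$ tends to $0$ as
$k\to\infty$. Hence we can choose $x_n\in G$ recursively so that
$x_nG_nx_n\inv\cap G_n=\{e\}$ and the sets $G_nx_nG_n$ are pairwise disjoint.
Put $T_k=\bigcup_{n\ge k}G_nx_n$. The sets $T_ks$, $s\in G_k$, are pairwise
disjoint, and $T_1\setminus T_k$ is finite. Thus every right invariant mean
assigns to $T_1$ mass at most $1/\abs{G_k}$ for all $k$, that is, mass $0$.

Let $M$ and $M_0$ be weak* cluster points of the uniform distributions on
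$G_nx_n$ and on $G_n$ respectively. Both are left invariant, $M(T_1)=1$,
and $M_0$ is also right invariant. So $M-M_0$ lies in $\I_0(G)$. But
$(M-M_0)(T_1)=1$, so it is not in the radical for the second product.
\end{proof}

\begin{example}
The description in Theorem~\ref{thm:radical} does not extend to all simple
locally finite groups. Let $G$ be the group of finitely supported even
permutations of $\N$, let $H$ be the stabiliser of $1$, and let $H_n$ be the
alternating group on $\{2,\dots,n\}$. Choose $x_n\in H$ with
$n<x_n(2)<\dots<x_n(7)$, and let $b$ be a weak* cluster point of the uniform
distributions on $H_nx_n$. Then $sb=b$ for $s\in H$, and $b$ is carried by
\[
Y=\{\,y\in H\mid y(2)<\dots<y(7)\,\}.
\]

Put $g=(2\;3\;4)$, $h=(5\;6\;7)$ and
$a=(\delta_e-\delta_g)\conv(\delta_e-\delta_h)$. For $x\in G$ the mean $xb$
is fixed by the stabiliser of $x(1)$, which contains $g$ or $h$. Since $g$
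and $h$ commute, $a\conv\delta_x\conv b=0$. By linearity and
weak*-continuity, $a\conv q\conv b=0$ for all $q\in\bidual$, and so
$m=b\conv a$ is in the radical. The sets $Yg$, $Yh$ and $Ygh$ do not meet
$Y$, whence $m(Y)=1$. But $H$ has infinite index, so $Y$ is null for every
left invariant mean. Thus $m\notin\I(G)$.
\qed
\end{example}


\section{The radical for groups with infinite centre}

It remains to treat $\Z$. White \cite[Section~4]{W1} proved the conclusion
of the following theorem for $G=\bigoplus_{\N}\Z$, using invariant means on
the infinitely many summands. For $\Z$ itself he obtained a non-nilpotent
radical element after introducing a suitable weight \cite[Section~5]{W1}.

\begin{theorem}\label{thm:centre}
Let $G$ be a group with infinite centre, for instance $G=\Z$. Then the radical
of $\bidual$ contains nilpotent elements of every index $n\ge2$, and it
contains an element that is not nilpotent.
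\end{theorem}

We follow White's plan of combining independent directions in the group.
Since $\Z$ has no independent subgroups, we replace the summands by disjoint
sets of digits in a numeration system. The invariant means are replaced by
infinite convolutions that are asymptotically invariant along one sequence.

\begin{lemma}\label{lemma:digits}
Let $H$ be an infinite abelian group, written additively. There are finite
sets $D_j\sub H\setminus\{0\}$ and elements $h_j\in D_j$, $j\in\N$, such that
\begin{enumerate}
\item\label{dig:inv}
$\abs{D_j}\to\infty$ and $\abs{(h_j+D_j)\bigtriangleup D_j}\le2$;
\item\label{dig:unique}
distinct finitely supported sequences $(d_j)$ with $d_j\in D_j\cup\{0\}$ have
distinct sums.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H$ is not a torsion group, then it contains $\Z$. Take $h_j=j!$ and
$D_j=\{h_j,2h_j,\dots,jh_j\}$, and use the uniqueness of factorial expansions.

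If the socle of $H$ is infinite, then $H$ contains a direct sum of non-trivial
finite groups $K_j$ with $\abs{K_j}\to\infty$. Take $D_j=K_j\setminus\{0\}$
and any $h_j\in D_j$.

An infinite torsion group with finite socle contains a quasicyclic group
$\Z[1/p]/\Z$ \cite[Theorem~25.1]{Fuchs}. In that group take
$h_j=p^{-j(j+1)/2}$ and $D_j=\{h_j,2h_j,\dots,(p^j-1)h_j\}$, and use the
uniqueness of finite expansions in base $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centre}]
Apply Lemma~\ref{lemma:digits} to the centre of $G$, which we write
additively. By part~(\ref{dig:unique}), a sum $\sum d_j$ as in the lemma has a
well-defined \emph{support} $\{j\mid d_j\ne0\}$. Partition $\N$ into infinite
sets $J_1,J_2,\dotsc$. Let $S_k$ be the set of the sums whose support is a
non-empty subset of $J_k$, and let $T_k\sub S_k$ consist of those whose
support is an initial segment of $J_k$.

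Let $\lambda_j$ be the uniform distribution on $D_j$. For $N\ge\min J_k$ form
the convolution of the $\lambda_j$ with $j\in J_k$, $j\le N$, and let $b_k$ be
a weak* cluster point of this sequence. Then $b_k$ is a mean carried by
$T_k$. By part~(\ref{dig:inv}) of the lemma and the weak* lower
semicontinuity of the norm,
\[
\norm{\delta_{h_j}\conv b_k-b_k}\le2/\abs{D_j}\qquad(j\in J_k).
\]
The point masses $\delta_{h_j}$ are central in $\bidual$. So for every
$q\in\bidual$ the elements
$\delta_{h_j}\conv q\conv b_k=q\conv\delta_{h_j}\conv b_k$ converge in norm
to $q\conv b_k$ as $j\to\infty$ in $J_k$. Let $p_k$ be a weak* cluster point
of $(\delta_{h_j})_{j\in J_k}$. It follows that
$(\delta_e-p_k)\conv q\conv b_k=0$. Hence $m_k=b_k\conv(\delta_e-p_k)$
satisfies
\begin{equation}\label{eq:zero}
m_k\conv q\conv m_k=0\qquad(q\in\bidual),
\end{equation}
and in particular $m_k$ is in the radical.

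If $x\in T_k$, then $x+h_j\in S_k\setminus T_k$ for all large $j\in J_k$.
So the mean $b_k\conv p_k$ is carried by $S_k\setminus T_k$.
Fix $n$, put $T=T_1+\dots+T_n$, and let $k_1,\dots,k_n$ be distinct indices.
The product $m_{k_1}\conv\dots\conv m_{k_n}$ expands into a signed sum of
$2^n$ means, carried by the sets $X_1+\dots+X_n$ in which each $X_i$ is
$T_{k_i}$ or $S_{k_i}\setminus T_{k_i}$. Such a set equals $T$ if
$\{k_1,\dots,k_n\}=\{1,\dots,n\}$ and $X_i=T_{k_i}$ for all $i$. In every
other case a comparison of supports shows that it is disjoint from $T$.
Products with a repeated index vanish by~\eqref{eq:zero}. Thus, for arbitrary
indices,
\[
\pair{m_{k_1}\conv\dots\conv m_{k_n},1_T}=
\begin{cases}
1&\text{if $(k_1,\dots,k_n)$ is a permutation of $(1,\dots,n)$,}\\
0&\text{otherwise.}
\end{cases}
\]

Consequently $\pair{(m_1+\dots+m_n)^n,1_T}=n!$, while
$(m_1+\dots+m_n)^{n+1}=0$ by~\eqref{eq:zero}. So $m_1+\dots+m_n$ is nilpotent
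of index $n+1$. Finally, $\norm{m_k}\le2$, so $m=\sum_k2^{-k}m_k$ belongs to
the radical. It is not nilpotent, because
\[
\pair{m^n,1_T}=n!\,2^{-n(n+1)/2}\ne0
\]
for every $n$.
\end{proof}

Theorems~\ref{thm:radical} and~\ref{thm:centre} do not amount to a
classification of the discrete groups for which the radical has square
zero. In particular, we leave open whether an infinite finitely generated
group can have this property.


\end{document}
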